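\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}[1]{{\rm P}_{\rm #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Quantum Painlev\'e Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a quantum counterpart of the Painlev\'e property and prove the corresponding classification theorem. The non-stationary Schr\"odinger equation and its adjoint are regarded as an evolution in complex time in $L^2$ of the complex $x$-plane. The two equations are formally compatible for every holomorphic potential. We show that, among rational, trigonometric and elliptic potentials, a path-independent unitary propagator exists only for autonomous potentials and for the Calogero forms of the Painlev\'e equations. For the latter we determine exactly when it exists. In particular, the Planck constant is quantized: $2\Re(1/\hbar)$ must be an integer.
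\end{abstract}

\tableofcontents

\section{Introduction}

The six Painlev\'e equations were found by asking which second-order equations have solutions without movable branch points in complex time \cite{Painleve,Gambier}. Each of them can be written as a Newton equation $\ddot u=-\p_uV(u,t)$ with a rational, hyperbolic or elliptic potential \cite{Manin,LO,Takasaki}. This is its Calogero form. The corresponding Schr\"odinger equation
\begin{equation}\label{S1}
\hbar\,\p_t\psi=\Bigl(\frac{\hbar^2}{2}\,\p_x^2+V(x,t)\Bigr)\psi
\end{equation}
is called a quantum Painlev\'e equation. Zabrodin and Zotov \cite{ZZ} showed that at $\hbar=1$, after a shift of parameters, it is one of the linear problems of the classical equation; an earlier version is due to Suleimanov \cite{Sul}. For general $\hbar$ the quantum equations have affine Weyl group symmetries and appear in conformal field theory \cite{NY}.

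These results start from the classical list. They do not say which property of (\ref{S1}) singles out the Painlev\'e potentials, and a linear equation has no movable singularities in the literal sense. Ueno \cite{Ueno} characterized the quantum Hamiltonians algebraically, by polynomiality in prescribed quantum canonical charts. We give an analytic characterization which makes no reference to the classical equations, and derive the list from it.

Let $\hbar\in\CC^*$ and let both $x$ and $t$ be complex. A wave function $\psi$ is now square integrable with respect to the area $d^2x$, and is not holomorphic. Conservation of its norm suggests the second equation
\begin{equation}\label{S2}
-\bar\hbar\,\p_{\bar t}\psi=\Bigl(\frac{\bar\hbar^2}{2}\,\p_{\bar x}^2+\overline{V(x,t)}\Bigr)\psi .
\end{equation}
Along any path in the $t$-plane the pair is a formally unitary Schr\"odinger equation in two real dimensions. Its zero curvature condition holds for every holomorphic $V$. However, as Nelson discovered \cite{Nelson}, formally commuting operators need not generate commuting flows. We shall see that this failure is the quantum form of movable branching.

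Let $\Lambda$ be one of the groups $0$, $\pi i\ZZ$, $\ZZ+\tau\ZZ$, where $\tau=2\pi it$. Let $\Gamma$ be the group of translations by $\Lambda$, possibly extended by $x\to-x$. We call the fixed points of reflections in $\Gamma$ \emph{mirror points}, and the points added to compactify $\CC/\Gamma$ \emph{ends}. The potential is any meromorphic function on the compactified quotient. Thus it is a rational function of $x$, $x^2$, $e^{2x}$ or $\cosh2x$, or an elliptic or even elliptic function. It depends holomorphically on $t$ in a simply connected domain $B$ without fixed singularities: the poles move holomorphically, keep their orders, and do not collide with one another, with mirror points or with ends.

Put $\ee(f)=e^{f-\bar f}$. The group $\Gamma$ acts on wave functions by substitution, except that the moving period acts by the Galilean symmetry
\[
\psi(x)\mapsto\ee\bigl((2\pi ix+\pi i\tau)/\hbar\bigr)\psi(x+\tau).
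\]
This commutes with the shift by $1$ if and only if
\begin{equation}\label{level}
2\Re(1/\hbar)\in\ZZ ,
\end{equation}
so (\ref{level}) is assumed in the elliptic case. Fix a unitary character of $\Gamma$. Let $\HH_t$ be the space of functions that transform by it and are square integrable on a fundamental domain. A \emph{solution} is a continuous map $B\to L^2_{\rm loc}(\CC)$, with $\psi(t)\in\HH_t$ of locally bounded norm, which satisfies (\ref{S1}), (\ref{S2}) as a distribution away from the poles of $V$ and the mirror points. No boundary conditions are prescribed.

\paragraph{Definition.} The equation has the \emph{quantum Painlev\'e property} if for every $t_0\in B$ and $f\in\HH_{t_0}$ there is a solution on $B$ of constant norm with $\psi(t_0)=f$.

\medskip
Equivalence of potentials means the elementary changes of variables listed in Section 2.1.

\begin{theorem}\label{T1}
If (\ref{S1}) has the quantum Painlev\'e property, then, locally in $t$, the potential is equivalent either to a time-independent one or to one from the table below. In the second case the Planck constant of the normalized equation satisfies (\ref{level}).
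\end{theorem}

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\Gamma$ & $V(x,t)$ & Conditions at the ends\\ \hline
$\PP I$ & $1$ & $-\frac12x^3-\frac14tx$ & $2\Re\frac1\hbar\in\ZZ$\\ \hline
$\PP{II}$ & $1$ & $-\frac12(x^2+\frac t2)^2+\alpha x$ & $\Re\frac{1\pm2\alpha}\hbar\in\ZZ$\\ \hline
$\PP{34}$ & $\pm1$ & $-\frac12x^4-tx^2+\frac\beta{4x^2}$ & $2\Re\frac1\hbar\in\ZZ$\\ \hline
$\PP{IV}$ & $\pm1$ & $-\frac18x^6-\frac12tx^4-\frac12(t^2-\alpha)x^2+\frac\beta{4x^2}$ & $\Re\frac{1\pm\alpha}\hbar\in\vartheta+\ZZ$\\ \hline
$\PP{III}$ & $\pi i\ZZ$ & $-\frac{e^t}4(\alpha e^{2x}-\beta e^{-2x})-\frac{e^{2t}}8(\gamma e^{4x}-\delta e^{-4x})$ & $\Re\frac{1\pm\alpha/\sqrt\gamma}{2\hbar}\in\vartheta+\ZZ$,\\
 & & & $\Re\frac{1\pm\beta/\sqrt{-\delta}}{2\hbar}\in-\vartheta+\ZZ$\\ \hline
$\PP V$ & $\pi i\ZZ,\ \pm1$ & $-\frac\alpha{\sinh^2x}-\frac\beta{\cosh^2x}+\frac{\gamma e^{2t}}2\cosh2x+\frac{\delta e^{4t}}8\cosh4x$ & $\Re\frac{1\pm\gamma/\sqrt{-2\delta}}\hbar\in\vartheta+\ZZ$\\ \hline
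$\PP{VI}$ & $\ZZ+\tau\ZZ,\ \pm1$ & $-\sum_{k=0}^3\nu_k\wp(x+\omega_k\,|\,1,\tau)$ & no ends\\ \hline
\end{tabular}
\end{center}

These are the Calogero forms of the Painlev\'e equations, normalized as in \cite{ZZ}, together with the form $\PP{34}$ of $\PP{II}$. The $\omega_k$ are $0$ and the half-periods. The number $e^{2\pi i\vartheta}$ is the value of the character on the reflection for $\PP{IV}$, and on the shift by $\pi i$ for $\PP{III}$ and $\PP V$. The degenerate equations are included. For $\PP{III}$ with $\gamma=0\ne\alpha$ the first condition reads $\Re(1/\hbar)\in2\vartheta+\ZZ$, and with $\delta=0\ne\beta$ the second reads $\Re(1/\hbar)\in-2\vartheta+\ZZ$. For $\PP V$ with $\delta=0\ne\gamma$ the condition is (\ref{level}).

At a mirror point $x_0$ the wave functions have a parity $\ve=\pm1$. When the pole there is at most double, define the exponent $\lambda$ by
\begin{equation}\label{lam}
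V=-\frac{\hbar^2(\lambda^2-\frac14)}{2(x-x_0)^2}+O(1).
\end{equation}
We call it \emph{unitary} if
\begin{equation}\label{unit}
e^{2\pi i\Re\lambda}=\ve,\qquad\mbox{or}\qquad\ve=1\ \mbox{ and }\ -1<\lambda<1 .
\end{equation}
These are the parameters of the principal and complementary series of $SL_2(\CC)$.

\begin{theorem}\label{T2}
Let $V$ be a potential from the table, with $B=\CC$, or $B=\{\Im\tau>0\}$ for $\PP{VI}$. The quantum Painlev\'e property holds if and only if the conditions in the last column are satisfied and the exponents at all mirror points are unitary. In this case solutions are determined by their initial values. They are given by unitary operators $U(t,t_0):\HH_{t_0}\to\HH_t$ with $U(t_2,t_1)U(t_1,t_0)=U(t_2,t_0)$.
\end{theorem}

For each row, admissible parameters exist whenever (\ref{level}) holds. This includes the real-time values $\hbar\in i\mathbb R$ and the value $\hbar=1$ of \cite{ZZ}.

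The idea of pairing a holomorphic quantum system with its conjugate is not new. In the non-stationary setting it goes back to Witten's quantization of complex Chern--Simons theory \cite{Witten}, and (\ref{level}) is the condition on the level found there. Formal flatness of the resulting connection is studied in \cite{AG}, and conjectures on its solutions are made in \cite{GT}. The closest analytic results known to us concern stationary operators with regular singularities. Molchanov and Neretin \cite{MN} determined when the hypergeometric operator and its conjugate commute in Nelson's sense. Etingof, Frenkel and Kazhdan \cite{EFK} proved such commutativity for the Darboux operator on the sphere with four marked points. The monodromy argument in Appendix A is in the spirit of these two papers. Here we treat time-dependent equations with arbitrary singularities, and the form of the potential is a conclusion.

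Section 2 reduces the problem to a criterion at the singular points. Sections 3--8 apply the criterion in order of increasing complexity and complete the proofs of both theorems. Appendix A excludes the inadmissible poles of order one and two, Appendix B describes the domains of the operators, and Appendix C integrates the connection.

\section{The general scheme}

\subsection{The system and its transformations}

Put $D=\p_t-\frac\hbar2\p_x^2-V/\hbar$. The system (\ref{S1}), (\ref{S2}) is
\[
D\psi=D^*\psi=0,
\]
where $D^*$ is the formal adjoint for the measure $d^2x\,d^2t$. Since $D$ is holomorphic and $D^*$ antiholomorphic, $[D,D^*]=0$.

We use holomorphic changes of coordinate $w=w(x,t)$, under which $\psi$ is multiplied by $|dx/dw|$, and gauge transformations $\psi=\ee(f)\tilde\psi$ with holomorphic $f$. Both are unitary. Antiholomorphic factors commute with $D$, so these operations act on $D$ as the factors $(dx/dw)^{1/2}$ and $e^f$ do. It is therefore enough to calculate with $D$.

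The substitution
\begin{equation}\label{lens}
x=p(t)X+q(t),\qquad dT=dt/p^2,
\end{equation}
combined with a gauge transformation quadratic in $x$, preserves the form of (\ref{S1}). It replaces $V$ by $p^2V+p^3(\frac12\ddot pX^2+\ddot qX)$. An \emph{equivalence} is a composition of those substitutions (\ref{lens}) that normalize $\Gamma$, additions to $V$ of functions of $t$, and rescalings $t=cT$. A rescaling replaces $(\hbar,V)$ by $(c\hbar,c^2V)$.

\subsection{Singular points and the local criterion}

At each singular point we use a coordinate $w$ on $\CC/\Gamma$ with $(dw/dx)^2={\rm const}\cdot w^k$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
point & ordinary pole & mirror point & cylindrical end & $\infty$, $\Gamma=\pm1$ & $\infty$, $\Gamma=1$\\ \hline
$w$ & $x-x_0$ & $(x-x_0)^2$ & $e^{\mp2x}$ & $x^{-2}$ & $x^{-1}$\\ \hline
$k$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
\end{tabular}
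\end{center}
If $x_0$ moves, we first apply (\ref{lens}) with $p=1$, $q=x_0$. In this frame the reflection at a mirror point acts by substitution with a constant multiplier, because it commutes with the free operator $\p_t-\frac\hbar2\p_x^2$. This defines the parity $\ve$.

Under $w\to e^{2\pi i}w$ the wave functions acquire a constant factor $e^{2\pi i\theta}$, equal to $\ve$ at a mirror point. The operator becomes
\begin{equation}\label{loc}
D=\p_t-\p_wa\,\p_w-Q,\qquad a=a_0w^k .
\end{equation}
Here $Q-V/\hbar$ is holomorphic at $w=0$, except for a term $-\hbar/(8w)$ when $k=1$.

Let $n$ be the order of the pole of $V$ in $w$. Call the point \emph{fast} if $n>|k-2|$. An end which is not fast is \emph{slow}. At a fast point set
\[
\vk=\tfrac12(n+2-k),\qquad\sigma_0=\tfrac12(n+k)-1 .
\]
Both numbers are positive. Let $j=1$ if $n+k$ is even and $j=2$ otherwise. There are exactly two expressions
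\[
F=F_\pm=\sum_{0<\sigma\le\sigma_0,\ j\sigma\in\ZZ}f_\sigma(t)\,w^{-\sigma}+\rho_\pm(t)\log w
\]
which solve the Hamilton--Jacobi equation to the order
\begin{equation}\label{HJ}
R:=aF'^2+Q-\p_tF=-\dot\rho\log w+O(w^{1/j-\vk}).
\end{equation}
Indeed, the coefficient of $w^{-n}$ fixes $f_{\sigma_0}\ne0$ up to sign. The coefficient of $w^{-\vk-\sigma}$ then gives $f_\sigma$, or $\rho$ if $\sigma=0$, in terms of the preceding coefficients and their time derivatives. We have
\begin{equation}\label{conj}
e^{-F}De^F=\p_t-\p_wa\,\p_w-v\,\p_w-\tfrac12v'-R,\qquad v=2aF'\sim v_0(t)\,w^{1-\vk},
\end{equation}
with $v_0\ne0$.

\begin{proposition}\label{crit}
The quantum Painlev\'e property holds if and only if:
\begin{itemize}
\item[(a)] $V$ has no poles other than mirror points and ends;
\item[(b)] at each mirror point $V$ has the form (\ref{lam}) with a constant unitary exponent;
\item[(c)] at each fast end $n=k$ or $n=k-1$, and $j\,(2\Re\rho_\pm(t)-\theta)\in\ZZ$ for both signs and all $t$.
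\end{itemize}
In this case solutions are unique and define a unitary propagator.
\end{proposition}

Since $\rho_\pm$ are holomorphic, (c) forces them to be constant.

\subsection{Necessity of the conditions}

We use Painlev\'e's $\alpha$-method with weak limits. Suppose that the coefficients of operators $D_\delta=\p_s-K_\delta$ in the variables $(\zeta,s)$ converge, with all derivatives, on compact subsets of $\Omega\times\CC$. Let $\psi_\delta$ solve $D_\delta\psi=D_\delta^*\psi=0$ and be bounded in $L^2_{\rm loc}(\Omega)$ uniformly in $\delta$ and $s$. For a test function $\varphi(\zeta)$, the equations show that $\la\psi_\delta(\cdot,s),\varphi\ra$ is locally Lipschitz in $s$, uniformly in $\delta$. Hence a subsequence converges weakly for every $s$. The limit is weakly continuous in $s$ and solves the limiting system.

Consider a fast point. Fix $t_0$, one of the functions $F_\pm$, and a test function $g_0\ne0$ supported in a small disc in $\CC^*$. Let $\psi_\delta$ be the solution with initial value $\delta^{-1}\ee(F)g_0(w/\delta)$, for one branch of $F$ on that disc. On the universal cover $\Omega$ of $\CC^*$ put
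\[
g_\delta(\zeta,s)=\delta\,\bigl(\ee(-F)\psi_\delta\bigr)(\delta\zeta,\ t_0+\delta^\vk s).
\]
After multiplication of (\ref{conj}) by $\delta^\vk$, the second-order term is $O(\delta^{\sigma_0})$, and $\delta^\vk R\to0$ by (\ref{HJ}). So a weak limit $g$ solves the system with
\[
D_0=\p_s-v_0\zeta^{1-\vk}\p_\zeta-\tfrac12(v_0\zeta^{1-\vk})' .
\]
In the coordinate $\eta=\zeta^\vk/(\vk v_0)$ this is $\p_s-\p_\eta$. The half-density $g$ is thus locally a function of $\eta+s$. Following the curve $(\eta e^{i\phi},\ \eta-\eta e^{i\phi})$, $0\le\phi\le2\pi$, we obtain
\begin{equation}\label{ret}
g(e^{2\pi i/\vk}\zeta,0)=g(\zeta,0).
\end{equation}

Now $g(\cdot,0)$ equals $g_0$ on one sheet and vanishes over the complement of the small disc. This contradicts (\ref{ret}) if $\vk>1$. Hence there are no fast points with $k=0,1$. At a fast end we must have $\vk=1/j$, that is, $n=k$ or $n=k-1$. In these cases the definition of $g_\delta$ gives
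\[
g(e^{2\pi ij}\zeta,0)=e^{2\pi ij(\theta-2\Re\rho(t_0))}g(\zeta,0),
\]
and comparison with (\ref{ret}) proves (c).

There remain mirror points with $n\le1$ and ordinary poles with $n=1,2$. They are treated in Appendix A, which gives (a) and (b).

\subsection{Sufficiency of the conditions}

Assume (a)--(c), and let $t$ vary in a small square $\Delta$. At a slow end we may suppose that $V$ is bounded. Indeed, only a quadratic polynomial in $x$ can grow there, and (\ref{lens}) removes it. We first put the other singular points in a form whose singular part does not depend on $t$.

At a fast end use the coordinate $z=w^{1/j}$. The operator retains the form (\ref{loc}), with $k$ replaced by $2k-2$ if $j=2$. We keep the letter $k$ for this new exponent; now $n=k\ge2$. Since $\dot\rho_\pm=0$, both operators (\ref{conj}) have coefficients holomorphic at $z=0$.

Write $F_\pm=F_0\pm\Phi$. There is a coordinate $y=z\,h(z,t)$, with $h(0,t)\ne0$, in which
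\[
\Phi=y^{1-k}+\rho_1\log y,\qquad\rho_1\ \mbox{constant}.
\]
It is obtained by applying the implicit function theorem to
\[
h^{1-k}+\rho_1z^{k-1}\log h=z^{k-1}(\Phi-\rho_1\log z).
\]
If $j=2$, then $\Phi$ and $y$ are odd in $z$ and $\rho_1=0$. In this case we work with functions having a prescribed multiplier under $y\to-y$, and all constructions below respect this symmetry.

In the coordinate $y$ write $e^{-F_0}De^{F_0}=\p_t-K$, where
\[
K=\p_y\tilde a\,\p_y+\tilde v\,\p_y+\tfrac12\tilde v'+\tilde Q
\]
and $\tilde a/y^k$ is holomorphic and nonzero at $y=0$. Both operators $e^{\mp\Phi}Ke^{\pm\Phi}$ have holomorphic coefficients. Their first-order terms show that $\tilde v$ is holomorphic. Their remaining terms show that $\tilde v\Phi'$ and $\tilde Q+\tilde a\Phi'^2$ are holomorphic. Consequently
\begin{equation}\label{nf}
K=mK_0+m_1y^k\p_y+m_2,\qquad K_0=\p_yy^k\p_y-y^k\Phi'^2,
\end{equation}
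where $m,m_1,m_2$ are holomorphic in $(y,t)$ and $m\ne0$. The operator $K_0$ is independent of $t$. By (c), the wave functions divided by $\ee(F_0)$ have the same monodromy around $y=0$ as $\ee(\pm\Phi)$.

At a mirror point, (\ref{nf}) holds directly, with
\begin{equation}\label{nfm}
y=w,\qquad k=1,\qquad\Phi=\tfrac\lambda2\log y,\qquad m=2\hbar,\qquad m_1=0 .
\end{equation}

Remove the mirror points from $\CC/\Gamma$, and call them and the ends punctures. Lift the two real vector fields on $\Delta$ to this family of punctured surfaces so that near each puncture they annihilate $y$. At a slow end take $y=x$. Choose a unitary connection on the line bundle of wave functions which, near the punctures, is trivial in the gauges just chosen. Both choices are possible by a partition of unity.

Transport along the radii from the centre of $\Delta$ identifies all the $\HH_t$ unitarily with one space $\HH$ of $L^2$ sections on a fixed surface $M$. The operators become
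\[
D=\p_t-K(t),\qquad D^*=-\p_{\bar t}-K^\dagger(t).
\]
Here $K(t)$ is an elliptic second-order operator with smooth coefficients, equal to (\ref{nf}) near the mirror points and fast ends, and $K^\dagger$ is its formal adjoint. The relation $[D,D^*]=0$ reads
\begin{equation}\label{zc}
[K,K^\dagger]=C,\qquad C:=\p_tK^\dagger+\p_{\bar t}K .
\end{equation}
The next two lemmas are proved in Appendices B and C.

\begin{lemma}\label{dom}
The space $Y=\{f\in\HH:\ K(t)f,\ K^\dagger(t)f\in\HH\}$ and its graph topology do not depend on $t$. Moreover:
\begin{itemize}
\item[(i)] $K$ and $K^\dagger$ are $C^1$ functions of $t$ with values in the bounded operators $Y\to\HH$;
\item[(ii)] with domain $Y$, each of $K(t)$, $K^\dagger(t)$ is the adjoint of the other;
\item[(iii)] $\la K^\dagger f,K^\dagger g\ra-\la Kf,Kg\ra=\la Cf,g\ra$ for $f,g\in Y$;
\item[(iv)] every solution satisfies $\p_t\la\psi,f\ra=\la\psi,K^\dagger f\ra$ and $\p_{\bar t}\la\psi,f\ra=-\la\psi,Kf\ra$ for $f\in Y$.
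\end{itemize}
\end{lemma}

\begin{lemma}\label{int}
Properties (i)--(iii) imply that there is a strongly continuous family of unitary operators $U(t,t_0)$, $t,t_0\in\Delta$, preserving $Y$, with $U(t_0,t_0)=1$ and
\[
\p_tUf=KUf,\qquad\p_{\bar t}Uf=-K^\dagger Uf,\qquad f\in Y .
\]
\end{lemma}

By density, $U(t,t_0)f$ is a solution for every $f\in\HH$. If $\psi$ is any solution and $f\in Y$, then (iv) shows that $\la\psi(t),U(t,t_0)f\ra$ is constant on horizontal and vertical segments. Thus $\psi(t)=U(t,t_0)\psi(t_0)$. By this uniqueness the local propagators agree on overlaps. Since $B$ is simply connected, they define a propagator on $B$. This proves Proposition \ref{crit}.

\medskip
In the following sections it is convenient to use $S=\hbar F$, which solves $S_t=\frac12S_x^2+V$ up to the error (\ref{HJ}). We denote by $r_\pm$ the coefficient of $\log x$ in $S$, or of $x$ at a cylindrical end.

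\section{Painlev\'e I}

Let $\Gamma=1$. By (a), $V$ is a polynomial in $x$. If its degree is at most two, (\ref{lens}) reduces it to zero. Otherwise (c) allows only the degrees three and four.

A cubic potential is equivalent to $V=-\frac12x^3-\frac14g(t)x$. The Hamilton--Jacobi equation gives
\[
S_x=\pm\Bigl(x^{3/2}+\frac g4x^{-1/2}\Bigr)+\frac rx,\qquad r=\frac{\dot g}2 .
\]
Hence $g$ is linear. If it is not constant, a shift of $t$ and rescalings of $x$ and $t$ give $g=t$, which is $\PP I$. Here $j=2$, $\theta=0$ and $\rho=-r/\hbar$, so (c) is exactly (\ref{level}).

\section{Painlev\'e II}

A quartic potential is equivalent to $V=-\frac12x^4-\frac12g(t)x^2+\alpha(t)x$. Now
\[
S_x=\pm\Bigl(x^2+\frac g2\Bigr)+\frac{r_\pm}x,\qquad r_\pm=\frac{\dot g}2\mp\alpha .
\]
Both exponents are constant only if $g$ is linear and $\alpha$ is constant. So $V$ is autonomous, or we can normalize $g=t$ and obtain $\PP{II}$. Condition (c) is $\Re((1\pm2\alpha)/\hbar)\in\ZZ$. The sum of these two conditions is (\ref{level}).

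\section{Painlev\'e IV}

Let $\Gamma=\pm1$. By (a) and (b), $V$ is an even polynomial plus $\beta/(4x^2)$, with constant $\beta$. The exponent at $x=0$ is given by $\lambda^2=\frac14-\beta/(2\hbar^2)$. A quadratic term is removed by (\ref{lens}). Otherwise (c) allows the degrees six and four. In both cases $\rho=-r/(2\hbar)$.

In degree six we normalize
\[
V=-\frac{x^6}8-\frac{g(t)x^4}2-\frac{g(t)^2-\alpha(t)}2\,x^2+\frac\beta{4x^2}
\]
and find
\[
S_x=\pm\Bigl(\frac{x^3}2+gx\Bigr)+\frac{r_\pm}x,\qquad r_\pm=\dot g\mp\alpha .
\]
So $V$ is autonomous or equivalent to $\PP{IV}$, where $g=t$. Condition (c) is $\Re((1\pm\alpha)/\hbar)\in\vartheta+\ZZ$. It implies (\ref{level}), because $2\vartheta\in\ZZ$.

In degree four we normalize $V=-\frac12x^4-g(t)x^2+\beta/(4x^2)$. The calculation of Section 4 gives $r=\dot g$. The non-autonomous case $g=t$ is $\PP{34}$. Here $j=2$, and (c) is (\ref{level}).

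\section{Painlev\'e III}

Let $\Gamma=\pi i\ZZ$. By (a) and (c), $V$ is a Laurent polynomial in $e^{2x}$ of degree at most two at each end. If the end $\Re x\to+\infty$ is fast, there are two possibilities:
\begin{equation}\label{cyl}
\begin{array}{lll}
V=-\frac12A^2e^{4x}-Abe^{2x}+O(1),\ \ &S_x=\pm Ae^{2x}+r_\pm,\ \ &r_\pm=\dot A/(2A)\pm b,\\[4pt]
V=-\frac12A^2e^{2x}+O(1),&S_x=\pm Ae^x+r,&r=\dot A/A .
\end{array}
\end{equation}
The exponents are constant exactly when the growing part of $V$ is a polynomial in $e^{2x+c_+t}$ with constant coefficients, for some constant $c_+$. The other end gives a polynomial in $e^{-2x+c_-t}$.

If an end is slow, a Galilean shift $x\to x+ct$ makes $V$ autonomous. Otherwise such a shift makes $c_+=c_-$. Then $V$ is autonomous, or a rescaling of time gives $c_\pm=1$, which is $\PP{III}$.

At $+\infty$ we have $\rho=-r/(2\hbar)$ and $\theta=-\vartheta$. The two lines of (\ref{cyl}) give $r_\pm=\frac12(1\pm\alpha/\sqrt\gamma)$ with $j=1$, and $r=\frac12$ with $j=2$. At $-\infty$ replace $(\alpha,\gamma,\vartheta)$ by $(-\beta,-\delta,-\vartheta)$. Thus (c) gives the conditions stated in the Introduction. They imply that $\Re(1/\hbar)$ is congruent to both $2\vartheta$ and $-2\vartheta$ modulo $\ZZ$, whence (\ref{level}).

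\section{Painlev\'e V}

Let $\Gamma$ be generated by $\pi i\ZZ$ and the reflection. There are two mirror points, $0$ and $\pi i/2$, and one end. Up to a function of $t$, Proposition \ref{crit} and (\ref{cyl}) leave only
\[
V=-\frac\alpha{\sinh^2x}-\frac\beta{\cosh^2x}+\frac{\gamma e^{ct}}2\cosh2x+\frac{\delta e^{2ct}}8\cosh4x
\]
with constant parameters. This potential is autonomous, or it becomes $\PP V$ after rescaling to $c=2$.

The exponents at the mirror points have squares $\frac14+2\alpha/\hbar^2$ and $\frac14-2\beta/\hbar^2$. At the end, $r_\pm=1\pm\gamma/\sqrt{-2\delta}$ if $\delta\ne0$, and $r=1$, $j=2$ if $\delta=0$. This gives the stated conditions. They imply (\ref{level}), since $2\vartheta\in\ZZ$.

\section{Painlev\'e VI}

Let $\Lambda=\ZZ+\tau\ZZ$. If $\Gamma=\Lambda$, then (a) says that $V$ is a function of $t$ only. If $\Gamma$ contains the reflection, then (a) and (b) give, up to such a function,
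\[
V=-\sum_{k=0}^3\nu_k\wp(x+\omega_k),\qquad\nu_k=\hbar^2\Bigl(\frac{\lambda_k^2}2-\frac18\Bigr),
\]
with constant unitary exponents $\lambda_k$. This is $\PP{VI}$. There are no ends and hence no further conditions. Theorems \ref{T1} and \ref{T2} are proved.

At $\hbar=1$ the term $-\frac18$ is the quantum correction found in \cite{ZZ}. The same is true of the shifts of $\alpha$ and $\beta$ implied by the formulas for $\lambda^2$ in Sections 5 and 7.

\section{Concluding remarks}

The list of Painlev\'e equations has been recovered from the Schr\"odinger equation and its Hilbert space alone. A wave packet carried around a movable singularity must return to its initial position, which is the leading-order Painlev\'e test. It must also return with its initial phase. This second requirement gives both the resonance conditions and the quantization of the parameters.

The criterion also covers stationary operators. Let $V(x)$ be a polynomial of degree at least three. Then $\frac{\hbar^2}2\p_x^2+V$ on $C_c^\infty(\CC)$ has a normal extension in $L^2(\CC)$ if and only if $V$ is cubic, or is quartic with $2\Re(\alpha/\hbar)\in\ZZ$ in the normalization of Section 4. Indeed, a normal extension $N$ provides the solutions $\exp(tN/\hbar-\bar tN^*/\bar\hbar)f$. The converse is Lemma \ref{dom} with $C=0$.

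Our classification is restricted to one degree of freedom and to the classes of potentials described in the Introduction. We have not computed the propagators. It would be interesting to express them at $\hbar=1$ through the linear problems of \cite{ZZ}, and to extend the criterion to the many-particle systems of \cite{Takasaki}.

\section*{Appendix A}
\addcontentsline{toc}{section}{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We complete the proof of necessity. Throughout, $\p=\p_\zeta$ and $\bar\p=\p_{\bar\zeta}$.

\paragraph{Mirror points.} Rescale $w=\delta\zeta$, $t=t_0+\delta s/(2\hbar)$, and keep a nonzero initial test function fixed in the variable $\zeta$. The weak limit of Section 2.3 is a nonzero solution of
\begin{equation}\label{model}
\p_s\psi=K_0\psi,\qquad\p_{\bar s}\psi=-\bar K_0\psi,\qquad K_0=\p\,\zeta\,\p-\frac{\lambda^2}{4\zeta},
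\end{equation}
on $\CC^*\times\CC$, where $\lambda=\lambda(t_0)$. It has monodromy $\ve$ around $\zeta=0$, and its $L^2$ norm is bounded in $s$. We show that the existence of such a solution implies (\ref{unit}).

Convolve $\psi$ in $s$ with a Schwartz function whose Fourier transform has compact support, chosen so that the result is nonzero. Then $\psi=\int\hat\psi(\zeta,\mu)\,\ee(\mu s)\,d^2\mu$, where the distribution $\hat\psi$ has compact support in $\mu$ and satisfies $K_0\hat\psi=\mu\hat\psi$, $\bar K_0\hat\psi=\bar\mu\hat\psi$.

Let $u_\pm(\zeta,\mu)$ be a basis of solutions of $K_0u=\mu u$, entire in $\mu$, and let $W$ be its Wronskian matrix. The vector $(\hat\psi,\p\hat\psi,\bar\p\hat\psi,\p\bar\p\hat\psi)$, multiplied by $(W\otimes\bar W)^{-1}$, is annihilated by $\p$ and $\bar\p$. Hence
\begin{equation}\label{bil}
\hat\psi=\sum_{a,b=\pm}c_{ab}(\mu)\,u_a\overline{u_b}
\end{equation}
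with compactly supported distributions $c_{ab}$.

The monodromy of the basis $u_\pm$ has eigenvalues $e^{\pm\pi i\lambda}$ for every $\mu$. That of the four products therefore has eigenvalues $e^{\pm2\pi\Im\lambda}$ and $e^{\pm2\pi i\Re\lambda}$. Since the $c_{ab}$ do not all vanish, one of these eigenvalues equals $\ve$. So either $e^{2\pi i\Re\lambda}=\ve$, or $\ve=1$ and $\lambda$ is real.

It remains to exclude $\ve=1$ with non-integer $\lambda>1$. Take the Frobenius basis $u_\pm=\zeta^{\pm\lambda/2}(1+O(\zeta))$. Single-valuedness gives $c_{+-}=c_{-+}=0$. Thus
\[
\psi=|\zeta|^\lambda h+|\zeta|^{-\lambda}h_-,
\]
where $h$ and $h_-$ are smooth, and $h_-(0,s)$ is the Fourier transform of $c_{--}$. Square integrability at $\zeta=0$ forces $c_{--}=0$. So $h=|\zeta|^{-\lambda}\psi$ is bounded in $L^2(\CC)$ locally uniformly in $s$. On the whole plane it satisfies
\[
\p_sh=(\zeta\p^2+(1+\lambda)\p)h,\qquad\p_{\bar s}h=-(\bar\zeta\bar\p^2+(1+\lambda)\bar\p)h .
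\]
Its Fourier transform $\hat h=\int\ee(p\zeta)h\,d^2\zeta$ then satisfies
\[
\p_s\hat h=(p^2\p_p+(1-\lambda)p)\hat h,\qquad\p_{\bar s}\hat h=(\bar p^2\p_{\bar p}+(1-\lambda)\bar p)\hat h .
\]
Hence $\hat h=|p|^{2\lambda-2}Z(s-1/p)$ for some function $Z$, and
\[
\|\hat h\|^2=\int|q|^{-4\lambda}|Z(s-q)|^2\,d^2q .
\]
Integrate this over a disc in $s$. Since $|q|^{-4\lambda}$ is not integrable at $0$, we get $Z=0$, a contradiction.

So (\ref{unit}) holds for every $t_0$. It confines the holomorphic function $\lambda(t)^2$ to a countable union of curves, and therefore $\lambda^2$ is constant. This proves (b).

\paragraph{Ordinary double poles.} Define $\lambda$ by the leading coefficient, as in (\ref{lam}). Rescale $x-x_0$ by $\delta$ and $t-t_0$ by $\delta^2$. The limiting potential is a pure inverse square. Take even and odd initial data in turn, and project the limit onto the same parity. This gives nonzero solutions of (\ref{model}) for both values of $\ve$. Condition (\ref{unit}) for both parities forces $\lambda=\pm\frac12$, so the leading coefficient vanishes.

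\paragraph{Ordinary simple poles.} With $x-x_0=\delta\zeta$ and $t=t_0+2\delta^2s/\hbar$ the equations become
\begin{equation}\label{coul}
\bigl(\p_s-\p^2-\delta c/\zeta+O(\delta^2)\bigr)\psi_\delta=0,\qquad
\bigl(\p_{\bar s}+\bar\p^2+\delta\bar c/\bar\zeta+O(\delta^2)\bigr)\psi_\delta=0,
\end{equation}
where $c\ne0$ and the errors are multiplication operators. Choose an initial function $\varphi\in C_c^\infty(\CC)$ with $\varphi(0)\ne0$.

A weak limit $\psi_0$ solves the free system for $\zeta\ne0$. Apply (\ref{bil}) with the entire basis $\cosh(\sqrt\mu\,\zeta)$, $\sinh(\sqrt\mu\,\zeta)/\sqrt\mu$. It shows that the convolutions of $\psi_0$ used above solve the free system across $\zeta=0$. Hence so does $\psi_0$. By the Fourier transform in $\zeta$, $\psi_0$ is the free evolution of $\varphi$, and in particular it is smooth.

Let $\eta(s)$ be a test function of Gevrey class $3/2$, and let $\xi(\zeta)$ be a cutoff equal to $1$ near $0$. Put
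\[
\Theta=\xi(\zeta)\sum_{l,m\ge0}\frac{\zeta^{2l}\bar\zeta^{2m+1}}{(2l)!\,(2m+1)!}\,(-\p_s)^l\p_{\bar s}^m\eta .
\]
The series converges with all derivatives. Let $P=-\p_s-\p^2$ and $P'=-\p_{\bar s}+\bar\p^2$ be the transposes of the two free operators. Both $P\Theta$ and $P'\Theta$ vanish near $\zeta=0$, so they are admissible test functions.

Integrate the first equation (\ref{coul}) against $P'\Theta$ and the second against $P\Theta$, and subtract. The terms of order zero cancel because $PP'=P'P$. Dividing by $\delta$ and passing to the limit gives
\[
\int\psi_0\Bigl(\frac c\zeta\,P'\Theta+\frac{\bar c}{\bar\zeta}\,P\Theta\Bigr)d^2\zeta\,d^2s=0 .
\]
Integrate by parts, using that $\bar\p(1/\zeta)$ is $\pi$ times the delta function. At $\zeta=0$ we have $\Theta=\p\Theta=0$ and $\bar\p\Theta=\eta$. So the left-hand side equals $-\pi c\int\psi_0(0,s)\eta(s)\,d^2s$. Since such $\eta$ are dense, $\psi_0(0,s)=0$, contrary to $\varphi(0)\ne0$. This proves (a).

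\section*{Appendix B}
\addcontentsline{toc}{section}{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{dom}. Here $\p=\p_y$. Let $Y_0$ be the closure of $C_c^\infty(M)$ in the graph norm of $K(t)$.

Suppose that $f,Kf\in\HH$. By ellipticity $f\in H^2_{\rm loc}(M)$. A partition of unity reduces the study of $f$ to the case where it is supported near one puncture. At a slow end, $K$ is $\frac\hbar2\p_x^2$ plus a bounded function. There the condition on $f$ is $f\in H^2$, and ordinary cutoffs show that $f\in Y_0$.

At the other punctures use (\ref{nf}), with $f$ supported in a small disc. On a disc of radius $c|y_0|^k$ about $y_0$, with $c$ small, put $y=y_0+y_0^k\zeta$. Then $y_0^kK$ is uniformly elliptic with bounded coefficients. Summing the interior estimates over a covering of bounded multiplicity gives
\[
\|y^k\p f\|\le{\rm const}\,(\|Kf\|+\|f\|).
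\]
The same estimate holds with $K_0$ in place of $K$. Hence $K$ and $K_0$ have the same maximal domain near the puncture, with equivalent norms.

The transpose of $K$ also has the form (\ref{nf}), so the same is true of $K^\dagger$ and $\bar K_0$. On test functions $\|K_0f\|=\|\bar K_0f\|$, because these two operators commute and are formally adjoint. It follows that $Y_0$ is the minimal domain of both $K(t)$ and $K^\dagger(t)$ for all $t$, and that (i) holds on $Y_0$.

\paragraph{Fast ends, and mirror points with $e^{2\pi i\Re\lambda}=\ve$, $\lambda\ne0$.} In these cases $b=y^k\Phi'$ is holomorphic and nonzero at $y=0$, and $f$ has the monodromy of $\ee(\pm\Phi)$. So the functions
\[
g_\pm=\ee(\mp\Phi)\,(y^k\p\pm b)f
\]
are single-valued. They lie in $L^2$, and on the punctured disc
\[
\p g_\pm=\ee(\mp\Phi)\,(K_0f\pm b'f)\in L^2 .
\]
No nonzero element of $H^{-1}(\CC)$ is supported at a point. Hence this identity holds across $y=0$, and $g_\pm\in H^1(\CC)$.

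Hardy's inequality in the plane gives $g_\pm/(|y|\log|y|)\in L^2$. Both $f$ and $y^k\p f$ are combinations of $g_\pm$ with bounded coefficients. Let $\xi_N=\xi(-N^{-1}\log|y|)$, where $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$. Then
\[
|[K_0,\xi_N]f|\le{\rm const}\,\frac{|g_+|+|g_-|}{|y|\,|\log|y||},
\]
and the left-hand side is supported in $|y|\le e^{-N}$. So $\xi_Nf\to f$ in the graph norm, and $f\in Y_0$. By complex conjugation the same holds for $K^\dagger$.

\paragraph{Even mirror points with $0\le\lambda<1$.} Put $y=e^{-u+i\phi}$. On the $l$-th Fourier mode in $\phi$, the operator $4yK_0$ acts as $(l-\p_u)^2-\lambda^2$. The condition $K_0f\in L^2(d^2y)$ means that $yK_0f\in L^2(du\,d\phi)$.

Let $\lambda>0$. The modulus of the symbol $(l-i\omega)^2-\lambda^2$ is comparable to $1+l^2+\omega^2$. So $Y_0$ coincides near the puncture with the Sobolev space $H^2$ of the cylinder. Moreover, $f$ differs from an element of $H^2$ of the whole cylinder by a solution of the homogeneous equation.

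The modes of that solution are combinations of $e^{(l\pm\lambda)u}$. Square integrability at $u\to-\infty$, together with $e^{-u}f\in L^2$, leaves only the exponents with $0<l\pm\lambda<1$. Thus, with a radial cutoff $\xi$, the maximal domain of $K$ is locally
\[
Y_0\oplus\CC f_*\oplus\CC\,\xi|y|^\lambda/\bar y,\qquad f_*=\xi|y|^{-\lambda}.
\]
For $K^\dagger$ the last generator is $\xi|y|^\lambda/y$.

For $\lambda=0$ the same argument shows that the sum of the nonzero modes lies in $H^2$. The zero mode satisfies $f_0''\in L^2(du)$. Hardy's inequality, applied twice, gives $f_0'/u\in L^2$ and $f_0/u^2\in L^2$. Hence $\xi_Nf_0\to f_0$ in the graph norm, and $f\in Y_0$.

\paragraph{Conclusion of the proof.} We have shown that $Y$ is the sum of $Y_0$ and one line $\CC f_*$ for each even mirror point with $0<\lambda<1$. By (\ref{nfm}), $Kf_*$ equals $m_2f_*$ plus a test function, and $K^\dagger f_*$ equals $\bar m_2f_*$ plus a test function. This proves (i). Also $(m_2(y,t)-m_2(0,t))f_*$ lies in $H^2$ of the cylinder, as does its conjugate. So $Kf_*$ and $K^\dagger f_*$ belong to $Y$.

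Consider the form $\la Kf,g\ra-\la f,K^\dagger g\ra$ on the two maximal domains. It vanishes if $f$ or $g$ lies in $Y_0$. It is non-degenerate modulo $Y_0$, because the adjoint of either maximal operator is the other minimal one. It vanishes for $f=g=f_*$, because $K_0$ shifts the Fourier modes by one. Each quotient is two-dimensional at such a mirror point, so the line of $f_*$ is its own annihilator. This proves (ii).

If $f$ is a test function or one of the $f_*$, then $Kf,K^\dagger f\in Y$, and (iii) follows from (ii) and (\ref{zc}). The general case follows by continuity.

Finally, (iv) holds for test functions by definition, and hence on $Y_0$. To obtain it for $f_*$, take $\eta\in C_c^\infty(\Delta)$ and put $h=\xi_1\int\eta(t)\psi(t)\,d^2t$. Here $\xi_1$ is a cutoff near the mirror point, equal to $1$ near the support of $f_*$. The two equations, (\ref{nfm}) and elliptic regularity show that $K_0h$ and $\bar K_0h$ lie in $L^2$. Thus $h\in Y$, and (ii) gives
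\[
\la K_0h,f_*\ra=\la h,\bar K_0f_*\ra,\qquad\la\bar K_0h,f_*\ra=\la h,K_0f_*\ra .
\]
These are the equations (iv) for $f_*$, integrated against $\eta$.

\section*{Appendix C}
\addcontentsline{toc}{section}{Appendix C}
\renewcommand{\theequation}{C\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{int}, using the following case of Kato's theorem (\cite[Theorem 6.1]{Kato}; see also \cite[Chapter 5, Theorem 4.6]{Pazy}).

\emph{Let a Hilbert space $\mathcal Y$ be densely and continuously embedded in a Hilbert space $\mathcal X$. Let $G(s)$, $0\le s\le1$, be skew-adjoint operators in $\mathcal X$ whose restrictions $\mathcal Y\to\mathcal X$ are bounded and norm continuous in $s$. Suppose that there is a $C^1$ family of isomorphisms $\Sigma(s):\mathcal Y\to\mathcal X$ with $\Sigma G\Sigma^{-1}=G+L(s)$, where $L(s)$ is bounded and norm continuous. Then $u'=Gu$ has a unique solution in $C([0,1],\mathcal Y)\cap C^1([0,1],\mathcal X)$ for every initial value in $\mathcal Y$.}

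\paragraph{Transport along a segment.} Along a segment $t(s)$ the generator is $G=\dot tK-\dot{\bar t}K^\dagger$. It is skew-symmetric on $Y$. Let it act diagonally on $Y^2\subset\HH^2$, and put
\[
S=\begin{pmatrix}0&K^\dagger\\K&0\end{pmatrix},\qquad
N=-\begin{pmatrix}0&\dot t\,C\\\dot{\bar t}\,C&0\end{pmatrix}.
\]
By (ii), $S$ is self-adjoint on $Y^2$. Expanding and using (iii), we get
\[
\la Gf,Sg\ra+\la Sf,Gg\ra=\la Nf,g\ra,\qquad f,g\in Y^2 .
\]
Hence, if $u$ and $Su$ lie in $Y^2$, then $Gu\in Y^2$ and $SGu=GSu+Nu$. With $R_\epsilon=(1+i\epsilon S)^{-1}$ this gives
\begin{equation}\label{moll}
GR_\epsilon f=R_\epsilon Gf+i\epsilon R_\epsilon NR_\epsilon f,\qquad f\in Y^2 .
\end{equation}

Suppose that $G^*h=\pm h$. Put $f=R_\epsilon^*h$ in (\ref{moll}), pair with $h$ and take real parts. The result is
\[
\|R_\epsilon^*h\|^2\le\epsilon\,\|NR_\epsilon R_\epsilon^*h\|\,\|h\| .
\]
Since $N$ is $S$-bounded, the right-hand side tends to zero with $\epsilon$, by the spectral theorem. So $h=0$, and $G$ is essentially skew-adjoint.

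Now take $\Sigma=1+iS$ and $L=iN\Sigma^{-1}$. Formula (\ref{moll}) with $\epsilon=1$ says that $G\Sigma^{-1}=\Sigma^{-1}(G+L)$ on $Y^2$. This extends to the closure of $G$. Therefore $\Sigma^{-1}$ intertwines the resolvents of $G+L$ and $G$, which is the identity required by Kato's theorem. The evolution preserves the norm and can be reversed. We obtain unitary transport in $\HH$ along every segment, preserving $Y$.

\paragraph{Independence of the path.} Write $t=s_1+is_2$, $G_1=K-K^\dagger$ and $G_2=i(K+K^\dagger)$. Then (iii) becomes
\begin{equation}\label{flat}
\la(\p_1G_2-\p_2G_1)f,g\ra=\la G_1f,G_2g\ra-\la G_2f,G_1g\ra .
\end{equation}
Let $W(s_1)$ be the transport from $(s_1,a)$ to $(s_1,b)$. For $f,g\in Y$, let $u,v$ be the solutions along this vertical segment with $u(a)=f$ and $v(b)=g$. Duhamel's formula shows that $W$ is strongly continuous and that
\[
\frac d{ds_1}\la Wf,g\ra=\int_a^b\la(\p_1G_2)u,v\ra\,ds_2 .
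\]

The function $\la G_1u,v\ra=-\la u,G_1v\ra$ can be differentiated in $s_2$. Indeed, $u$ and $v$ are continuous in $Y$ and $C^1$ in $\HH$, and in each difference quotient $G_1$ can be placed on the factor which is not being differentiated. The derivative is
\[
\la(\p_2G_1)u,v\ra+\la G_1u,G_2v\ra-\la G_2u,G_1v\ra ,
\]
which equals $\la(\p_1G_2)u,v\ra$ by (\ref{flat}). Hence
\[
\frac d{ds_1}\la Wf,g\ra=\la G_1(s_1,b)Wf,g\ra-\la WG_1(s_1,a)f,g\ra .
\]

Now let $f(s_1)$ and $g(s_1)$ evolve along the lower and upper sides of a rectangle. The last formula shows that $\la W(s_1)f(s_1),g(s_1)\ra$ is constant. So the transport around every rectangle is the identity. Transport along horizontal and vertical segments therefore defines a single family $U(t,t_0)$, which satisfies both equations on $Y$. It is Lipschitz on vectors of $Y$, and hence strongly continuous on $\HH$. This proves Lemma \ref{int}.

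\end{document}
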